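\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\bar{\overline}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Sym{\operatorname{Sym}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Pf{\operatorname{Pf}}
\def\St{\mathrm{St}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\cC{\mathcal{C}}
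\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}

\begin{document}
\title[Differential operators on almost all invariant rings]{Differential operators on almost all invariant rings of a semisimple group do not lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith and Van den Bergh asked whether the differential operators on the reduction modulo $p$ of an invariant ring lift to characteristic zero when $p$ is large. Jeffries and Singh found counterexamples among hypersurfaces. We show that failure is the rule: given a semisimple group, for all but finitely many representations with no trivial summand, lifting fails at all but finitely many primes. For sufficiently many copies of a faithful unimodular representation of a connected reductive group, lifting holds precisely when the group is a torus. We also decide the question for determinantal, Pfaffian, and symmetric determinantal rings of every size, at every prime.
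\end{abstract}
\maketitle

\section{Introduction}

The differential operators on the ring of invariants of a complex reductive group are expected to form a simple ring; Levasseur and Stafford~\cite{LS} proved this for classical invariant rings. Smith and Van den Bergh~\cite{SV} established an analogue in positive characteristic, and proposed transferring it to characteristic zero. Write $D_R$ for the ring of differential operators on a finitely generated flat $\ZZ$-algebra $R$. Their approach needs the reduction map $D_R\to D_{R/pR}$ to be surjective. Over the integers, their question reads as follows.

\begin{question}[{\cite[Question~5.1.2]{SV}}]
\label{q:SV}
Suppose $R\otimes\QQ$ is the invariant ring of a linear representation of a reductive group. Is $D_R\to D_{R/pR}$ surjective for all but finitely many primes~$p$?
\end{question}

The answer is positive for Gorenstein graded direct summands of polynomial rings over~$\ZZ$ by \cite[Theorem~6.3]{Je}, and for toric rings by \cite[Theorem~5.2]{JS}. Jeffries and Singh showed that it is negative for the hypersurfaces defined by a generic determinant of size at least $3$, a Pfaffian of size at least $4$, or a split quadratic form of even rank at least~$6$ \cite[Theorems~1.2 and~6.1]{JS}. For the symmetric $3\times3$ determinant, they proved that surjectivity holds exactly when $p$ is odd.

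Our main theorem shows that the answer is almost always negative. Given a module $V$ over a connected complex reductive group $G$, we define $\ZZ[V]^G$ using the split form of $G$ and a stable lattice in $V$. The choice of lattice affects only finitely many primes.

\begin{theorem}
\label{t:main}
Let $G$ be a connected semisimple group. With finitely many exceptions up to isomorphism, each $G$-module $V$ with $V^G=0$ has the following property: for $R=\ZZ[V]^G$, the map $D_R\to D_{R/pR}$ fails to be surjective for all but finitely many primes $p$.
\end{theorem}

Exceptions are unavoidable, since the invariants of the adjoint representation form a polynomial ring. For reductive groups, we obtain a characterization of tori:

\begin{theorem}
\label{t:copies}
Let $G\subseteq\SL(W)$ be a connected reductive group, and set $R=\ZZ[W^{\oplus m}]^G$, where $m$ is sufficiently large. If $G$ is a torus, then $D_R\to D_{R/pR}$ is surjective for every prime~$p$. Otherwise it is surjective for only finitely many $p$.
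\end{theorem}

The assertion for tori is the toric case quoted above; the converse is new. For the classical families we can treat all sizes and all primes. A \emph{Frobenius splitting} of $\bar R=R/pR$ is an $\bar R^p$-linear map $\bar R\to\bar R^p$ with $1\mapsto1$.

\begin{theorem}
\label{t:classical}
Let $p$ be a prime, and let $R$ be one of the following rings:
\begin{enumerate}[\,\rm(a)]
\item $\ZZ[X]/I_t(X)$, with $X$ a generic $m\times n$ matrix and $2\le t\le\min\{m,n\}$;
\item $\ZZ[X]/\Pf_t(X)$, with $X$ a generic alternating $n\times n$ matrix, $t$ even, and $2\le t\le n$;
\item $\ZZ[X]/I_t(X)$, with $X$ a generic symmetric $n\times n$ matrix and $2\le t\le n$.
\end{enumerate}
Here $I_t$ and $\Pf_t$ are the ideals of minors and Pfaffians of size $t$. Then $D_R\to D_{R/pR}$ is surjective if and only if either $t=2$, or $R$ is as in {\rm(c)} with $t=3$ and $p$ odd. More precisely:
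\begin{enumerate}[\,\rm(i)]
\item Let $t>2$, and in case {\rm(c)} let $p=2$. Then no Frobenius splitting of $\bar R$ lifts to a differential operator on $R/p^2R$.
\item In case {\rm(c)} with $t\ge4$ and $p$ odd, some $\bar R^p$-linear map $\bar R\to\bar R^p$ does not lift to a differential operator on $R$.
\end{enumerate}
\end{theorem}

If $\bar R$ is Gorenstein, its Frobenius trace generates $\Hom_{\bar R^p}(\bar R,\bar R^p)$, so the trace itself does not lift in these cases. Thus Theorem~\ref{t:classical} contains \cite[Theorem~1.2]{JS}. It also settles the symmetric determinants of size at least $4$, which that theorem does not cover.

The obstruction in \cite{JS} is a local cohomology class, and is visible modulo $p^2$. The obstruction behind Theorem~\ref{t:main} involves all powers of $p$ at once. Covariants of least possible degree define families of divisors on a flag variety, and we consider their Hasse invariants. These are reductions of polynomials that are $p$-adically almost invariant and are killed by the invariant operators of negative degree. In characteristic $p$, however, an operator of negative degree sends the Hasse invariant to $1$.

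Several ingredients are borrowed. Solving differential equations modulo $p^i$ by taking coefficients of powers of a polynomial is familiar from work of Beukers--Vlasenko~\cite{BV} and Varchenko~\cite{Va}, following Dwork. Our use of the Steinberg module follows Hashimoto~\cite{Ha}. The material on large representations is a simple case of the theory of Schwarz~\cite{Sc}. Theorem~\ref{t:classical}(i) uses three calculations from~\cite{JS}.

We do not determine the exceptional modules in Theorem~\ref{t:main}. Outside Theorem~\ref{t:classical}(i), we also do not decide whether the operators that fail to lift to $R$ can be lifted to $R/p^2R$.

After the preliminaries in \S\ref{s:prelim}, the obstruction is constructed in \S\ref{s:obstruction}. Theorems~\ref{t:copies}, \ref{t:main}, and~\ref{t:classical} are proved in \S\ref{s:copies}, \S\ref{s:semisimple}, and \S\ref{s:classical}, respectively.

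\section{Preliminaries}
\label{s:prelim}

\subsection{Differential operators}
\label{ss:diff}

A bar denotes reduction modulo $p$, and $q=p^e$ with $e\ge1$. Set
\[
\cH_q(\bar R)\ =\ \Hom_{\bar R^q}(\bar R,\bar R^q)\ \subseteq\ D_{\bar R}.
\]
Differential operators extend uniquely to localizations and to \'etale extensions. On a finitely generated graded ring, an operator is a finite sum of homogeneous operators. Hence, if an operator lifts, each of its homogeneous components has a homogeneous lift.

A ring $R'$ is a \emph{retract} of $R$ if there are ring maps $\iota\colon R'\to R$ and $\pi\colon R\to R'$ with $\pi\iota=1$. The map $\delta\mapsto\pi\delta\iota$ then takes $D_R$ to $D_{R'}$, compatibly with reduction modulo powers of~$p$. It takes $\cH_q(\bar R)$ to $\cH_q(\bar{R'})$, and Frobenius splittings to Frobenius splittings.

\subsection{Large representations}

Let $V$ be a module over a connected complex reductive group $G$ with Lie algebra $\fg$. Let $G_V$ be the image of $G$ in $\GL(V)$. The points with closed orbit and trivial stabilizer in $G_V$ form an open set $V^\circ$. We call $V$ \emph{large} if $V\smallsetminus V^\circ$ has codimension at least $\dim G_V+2$. Schwarz~\cite{Sc} proves the next lemma under a weaker hypothesis.

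\begin{lemma}
\label{l:schwarz}
If $V$ is large, each differential operator on $\CC[V]^G$ is the restriction of a $G$-invariant differential operator on $\CC[V]$.
\end{lemma}

\begin{proof}
Assume $G=G_V$. The quotient map restricts to a principal bundle $\pi\colon V^\circ\to U$, with~$U$ smooth. The bundle $\pi^*\Sym^nT_U$ has a Koszul resolution with terms
\[
\textstyle\bigwedge^i\fg\otimes\Sym^{n-i}V\otimes\cO_{V^\circ}.
\]
By the codimension hypothesis, $H^i(V^\circ,\cO)=0$ for $1\le i\le\dim G$. Thus $\CC[V]\otimes\Sym^nV$ surjects onto $H^0(V^\circ,\pi^*\Sym^nT_U)$. Taking invariants, the symbol of an operator of order~$n$ on $\CC[V]^G$ comes from an invariant operator on $\CC[V]$. Subtract, and use induction on~$n$.
\end{proof}

\begin{lemma}
\label{l:rank}
Fix a connected reductive group $L$ of dimension at most $d$. Let $E$ be an irreducible $L$-module of dimension $N$.
\begin{enumerate}[\,\rm(a)]
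\item An element of the Lie algebra of $L$ that acts nontrivially on $E$ has rank at least $N/d$.
\item Suppose $L$ is semisimple. Let $\Omega\subseteq E$ be the set of $L_E$-stable points that are not eigenvectors of any nonscalar element of $L_E$. Then the codimension of $E\smallsetminus\Omega$ tends to infinity with~$N$. In particular, $E$ is large for $N\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conjugates of the element span an ideal $\mathfrak i$, and at most $d$ of them are needed to span it. By irreducibility, $\mathfrak iE=E$.

(b) If $g\in L_E$ is not scalar, there is $\xi$ in the Lie algebra of $L_E$ with $g\xi g^{-1}\neq\xi$. For each scalar $c$ one has $g\xi g^{-1}-\xi=[g-c,\xi]g^{-1}$, so $g-c$ has rank at least $N/2d$ by~(a). The union of the eigenspaces of all such $g$ therefore has codimension at least $N/2d-d$.

By the Hilbert--Mumford criterion, the nonstable points lie in finitely many sets of the form $L\cdot E_{\lambda\ge0}$, where $\lambda$ is a nonzero cocharacter of a maximal torus of $L_E$. The conjugates of $\lambda$ under the Weyl group $\mathcal W$ sum to zero. So each weight that is not orthogonal to $\lambda$ is negative on one of these conjugates. By (a), the subspace $E_{\lambda\ge0}$ has codimension at least $N/(d|\mathcal W|)$, and the assertion follows.
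\end{proof}

\subsection{Invariants modulo $p$}

Let $p$ be odd and let $G$ be split reductive over $\FF_p$. Write $G_e$ for the $e$-th Frobenius kernel, $(-)^{(e)}$ for the Frobenius twist, and $2\rho$ for the sum of the positive roots. Let $\St$ be the Steinberg module, of highest weight $(q-1)\rho$. We use the following facts from \cite[II.3, II.4, II.10]{Ja}.
\begin{itemize}
\item Modules with good filtration are closed under tensor products and under cokernels of injections.
\item If $N$ has a good filtration, then so does $\St\otimes N^{(e)}$, and $\Ext^i_G(\St,N)=0$ for $i>0$.
\item Over $G_e$, the module $\St$ is absolutely simple, projective, and injective. For each $G$-module $N$, the evaluation map $\St\otimes\Hom_{G_e}(\St,N)\to N$ is a split injection.
\end{itemize}

\begin{lemma}
\label{l:steinberg}
Let $E$ be a $G$-module over $\FF_p$ whose exterior powers have good filtrations. Set $A=\Sym E$, with homogeneous maximal ideal $\fm$, and $Q=A/\fm^{[q]}$. Let $h\in A^G_j\smallsetminus\fm^{[q]}$, and suppose that the $G$-module
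\[
M=\Hom_{G_e}(\St,\ \St\otimes Q_j)
\]
is semisimple. Then there is a homogeneous $\phi\in\cH_q(A^G)$ with $\phi(h)=1$.
\end{lemma}

\begin{proof}
The Koszul complex and induction on the degree show that $A$ has a good filtration. So does $K=\Hom_{A^q}(A,A^q)$, which is the twist of $A$ by a character. The module $K/\fm^{[q]}K=Q^*$ has a Koszul resolution with terms $(\bigwedge^iE)^{(e)}\otimes K$. After tensoring with $\St$, all these terms have good filtrations. Hence the map
\[
\Hom_G(\St,\ \St\otimes K)\longrightarrow\Hom_G(\St,\ \St\otimes Q^*)
\]
is surjective.

Since $M$ is semisimple, the injection $\St\to\St\otimes Q_j$ given by $h$ splits. Lift a splitting along the displayed surjection. The result is an equivariant $A^q$-linear map
\[
\Psi\colon A\longrightarrow\End(\St)\otimes A^q
\]
of degree $-j$, with $\Psi(h)=1\otimes1$. The group $G_e$ acts trivially on $A^q$, and $\End_{G_e}(\St)=\FF_p$. Thus the $G$-invariants of the target are $1\otimes(A^G)^q$. Take $\phi$ to be the restriction of $\Psi$ to~$A^G$.
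\end{proof}

From here through \S\ref{s:semisimple}, we set $S=\ZZ[V]$ and $R=S^G$, and $\fm$ denotes the homogeneous maximal ideal of $\bar S$.

\begin{proposition}
\label{p:operators}
For $p\gg0$ one has $\bar R=\bar S^G$. Moreover, for each $q$ and each homogeneous $h\in\bar R\smallsetminus\fm^{[q]}$, there is $\phi\in\cH_q(\bar R)$ with $\phi(h)=1$.
\end{proposition}

\begin{proof}
Set $C=\sum_w|\langle w,2\rho^\vee\rangle|$, where $w$ runs over the weights of $V$ with multiplicity and $2\rho^\vee$ is the sum of the positive coroots. For $p\gg0$, the dominant weights $\nu$ with $\langle\nu,2\rho^\vee\rangle\le C$ lie in the lowest alcove. A module whose highest weights obey this bound is then semisimple, with a good filtration \cite[II.5.6, II.4.13]{Ja}.

This applies to the exterior powers of $\bar S_1$. So $\bar S$ has a good filtration, and $\dim\bar S_j^G$ is determined by the character of $\bar S_j$. It follows that $\bar R=\bar S^G$.

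Write the module in Lemma~\ref{l:steinberg} as $M=M_0^{(e)}$. If $\nu$ is a weight of $M_0$, then $(q-1)\rho+q\nu$ is a weight of $\St\otimes Q_j$, whence $\langle\nu,2\rho^\vee\rangle\le C$. Thus $M$ is semisimple, and the lemma applies.
\end{proof}

\section{An obstruction via Hasse invariants}
\label{s:obstruction}

\subsection{Approximate invariants}

Let $\fg_\ZZ$ be the Lie algebra of the split form of $G$.

\begin{definition}
\label{d:obstructing}
A homogeneous element $h\in\bar R$ is \emph{obstructing} if, for some power $q$ of~$p$, one has $h\notin\fm^{[q]}$ and there are elements $c_1,c_2,\dots$ of $S$ such that:
\begin{enumerate}[\,\rm(i)]
\item $\bar c_i=hg_i^q$ for some nonzero $g_i\in\bar S$;
\item $\xi(c_i)\in p^iS$ for each $\xi\in\fg_\ZZ$;
\item each $G$-invariant differential operator on $S\otimes\QQ$ of degree $-\deg h$ kills $c_i$.
\end{enumerate}
The module $V$ is \emph{obstructed} if it is large and $\bar R$ has an obstructing element for all $p\gg0$.
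\end{definition}

\begin{theorem}
\label{t:obstruction}
If $V$ has an obstructed submodule, then for each $p\gg0$ there is an element of some $\cH_q(\bar R)$ that does not lift to $D_R$.
\end{theorem}

\begin{proof}
Let $h$ be an obstructing element for the submodule. Proposition~\ref{p:operators} provides $\phi\in\cH_q(\bar R)$ with $\phi(h)=1$. We show that no such $\phi$ lifts. The invariant ring of the submodule is a retract of $R$, so we may assume that $V$ itself is obstructed.

Choose a transcendence basis $y_1,\dots,y_s$ of $R$, and extend it to a transcendence basis $y_1,\dots,y_N$ of $S$. Discard the finitely many primes modulo which its Jacobian is zero. The discrete valuation ring $\cO=S_{pS}$ is then a localization of an \'etale $\ZZ[y_1,\dots,y_N]$-algebra. So the divided power derivatives $\partial^{[\alpha]}$ with respect to the $y_l$ preserve $\cO$.

Suppose $\delta\in D_R$ lifts $\phi$. We may take both to be homogeneous of degree $-\deg h$. On $\ZZ[y_1,\dots,y_s]$, the operator $\delta$ agrees with a finite sum
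\[
\delta'=\sum_{\alpha\in\NN^s}b_\alpha\partial^{[\alpha]},\qquad b_\alpha\in R.
\]
This formula defines an operator on $\cO$. It restricts to $\delta$ on $R$, as $R$ is algebraic over $\ZZ[y_1,\dots,y_s]$.

Modulo $p$, the commutator with $y_l^q$ lowers the $l$-th index of $\partial^{[\alpha]}$ by $q$. Since $\phi$ commutes with $y_1^q,\dots,y_s^q$, it follows that $\bar b_\alpha=0$ whenever some $\alpha_l\ge q$. Hence the reduction of $\delta'$ is linear over the $q$-th powers in $\cO/p\cO$. By (i),
\[
\delta'(c_i)\ \equiv\ g_i^q\,\phi(h)\ =\ g_i^q \pmod{p\cO},
\]
so $\delta'(c_i)$ is a unit of $\cO$ for every $i$.

By Lemma~\ref{l:schwarz}, which descends to $\QQ$, the operator $\delta$ also extends to an invariant operator~$\theta$ on $S\otimes\QQ$ of degree $-\deg h$. The operator $\delta'-\theta$ on the field $\QQ(V)$ kills $\QQ[y_1,\dots,y_s]$. It therefore lies in the left ideal generated by $\partial/\partial y_l$ for $l>s$. These derivations lie in the $\QQ(V)$-span of $\fg_\ZZ$, because $\fg_\ZZ$ kills $y_1,\dots,y_s$ and a general orbit has dimension $N-s$. Clearing denominators, there is an integer $k$ with
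\[
p^k(\delta'-\theta)=\sum_a\theta_a\xi_a,\qquad\text{where }\ \xi_a\in\fg_\ZZ\ \text{ and }\ \theta_a(\cO)\subseteq\cO.
\]
Now (ii) and (iii) give $\delta'(c_i)\in p^{i-k}\cO$. This is a contradiction when $i>k$.
\end{proof}

\subsection{Covariants of least degree}

Let $Y=G/P$ for a proper parabolic subgroup $P$, and set $H_n=H^0(Y_\ZZ,\omega_Y^{-n})$. By Kempf vanishing, the formation of $H_n$ commutes with reduction modulo $p$. The spaces of covariants
\[
\cC_{j,n}=(S_j\otimes H_n)^G
\]
form a bigraded ring. Fix coordinates $z_1,\dots,z_r$ on the big cell of $Y_\ZZ$, and use them to trivialize $\omega_Y$ there. Sections then become polynomials in the $z_l$, and covariants become elements of $S[z_1,\dots,z_r]$. Let $\tau_q$ denote the coefficient of $(z_1\cdots z_r)^{q-1}$.

In characteristic $p$, duality identifies $\bar H_{q-1}$ with $\Hom(F^e_*\cO_Y,\cO_Y)$. Evaluation at $1$ is a $G$-equivariant map $\bar H_{q-1}\to H^0(Y,\cO_Y)=\FF_p$, given in coordinates by
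\[
\sum_\alpha f_\alpha z^\alpha\longmapsto\sum_\alpha f_{q\alpha+(q-1,\dots,q-1)}\,z^\alpha,
\]
see \cite[\S1.3]{BK}. The right side is a constant. Hence $(z_1\cdots z_r)^{q-1}$ is the only monomial with all exponents congruent to $-1$ modulo $q$ that can occur in an element of $\bar H_{q-1}$, and $\tau_q$ is a $G$-invariant functional on $\bar H_{q-1}$. It is nonzero, since $Y$ is Frobenius split \cite[Theorem~2.2.5]{BK}.

For $\psi\in\cC_{j,q-1}$, we call $\bar{\tau_q(\psi)}\in\bar S^G$ the \emph{Hasse invariant} of $\psi$. We assume that $p$ is large enough that $\bar S^G=\bar R$.

\begin{lemma}
\label{l:approx}
If $\psi\in\cC_{j,q-1}$ and $\xi\in\fg_\ZZ$, then $\xi(\tau_q(\psi))\in qS$.
\end{lemma}

\begin{proof}
Let $\sum_la_l\,\partial/\partial z_l$ be the vector field of $\xi$ on $Y_\ZZ$. Since $\psi$ is invariant, applying $\xi$ to its coefficients gives, up to sign, its Lie derivative along this field. That derivative is
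\[
\sum_la_l\frac{\partial\psi}{\partial z_l}-(q-1)\psi\sum_l\frac{\partial a_l}{\partial z_l}
\ \equiv\ \sum_l\frac{\partial(a_l\psi)}{\partial z_l}\pmod q.
\]
The value of $\tau_q$ on any partial derivative is divisible by $q$.
\end{proof}

\begin{proposition}
\label{p:hasse}
Let $\kappa>0$ be such that $\cC_{j,n}=0$ whenever $j<\kappa n$. If the Hasse invariant~$h$ of some $\psi\in\cC_{\kappa(q-1),\,q-1}$ lies outside $\fm^{[q]}$, then $h$ is obstructing.
\end{proposition}

\begin{proof}
Set $m_i=(q^i-1)/(q-1)$ and $c_i=\tau_{q^i}(\psi^{m_i})$. Since $\psi^{m_i}=\psi\cdot(\psi^{m_{i-1}})^q$, the remark on monomials above gives $\bar c_i=h\,\bar c_{i-1}^{\,q}$, where $c_0=1$. This proves (i), and Lemma~\ref{l:approx} gives~(ii). An invariant operator of negative degree, applied to the coefficients of $\psi^{m_i}$, yields an element of $\cC_{j,q^i-1}$ with $j<\kappa(q^i-1)$. That element is zero, which proves (iii).
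\end{proof}

\section{Several copies of a representation}
\label{s:copies}

If $G$ is a torus, then $R$ is toric and \cite[Theorem~5.2]{JS} applies. The rest of Theorem~\ref{t:copies} follows from Theorem~\ref{t:obstruction} and the next result.

\begin{proposition}
\label{p:copies}
If $G\subseteq\SL(W)$ is connected, reductive, and not a torus, then $V=W^{\oplus m}$ is obstructed for $m\gg0$.
\end{proposition}

\begin{proof}
A tuple that spans $W$ has a closed orbit and trivial stabilizer under $\SL(W)$, and hence under $G$. The remaining tuples form a set of codimension $m-\dim W+1$. So $V$ is large for $m\gg0$.

Take $P$ to be a Borel subgroup. Let $\Sigma$ be the set of pairs $(j,n)$ such that the irreducible module $H_n\otimes\CC$ occurs in $W^{\otimes j}$. For $m\ge\dim W$, the Cauchy formula shows that $\cC_{j,n}\neq0$ precisely when $(j,n)\in\Sigma$. Since the covariants form a finitely generated domain over $\CC$, the set $\Sigma$ is a finitely generated monoid.

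As $G\subseteq\SL(W)$, every irreducible module occurs in a tensor power of $W$. So $\Sigma$ contains pairs with $n>0$. These have $j>0$, because $G$ is not a torus. Thus the ratio $j/n$ attains a minimum $\kappa>0$ among such pairs. Fix $(j,n)$ attaining it; this choice is independent of $m$.

Fix an equivariant map $W^{\otimes j}\to H_n\otimes\CC$ that is surjective and defined over $\ZZ$. Let $k$ be the rank of $H_n$, and let $m\ge jk$. Applying the map to $k$ disjoint sets of $j$ vectors gives multilinear covariants $\psi_1,\dots,\psi_k\in\cC_{j,n}$. Choose an integral point $v$ of $V$ such that the $\psi_l(v)$ form a basis of $H_n\otimes\QQ$.

For $p\gg0$, the sections $\psi_l(v)$ define a closed embedding of $Y_{\FF_p}$. By Serre vanishing, their monomials of degree $a$ span $\bar H_{an}$ for $a\gg0$. We may assume $p\nmid n$, so we can choose such an $a$ with $q=an+1$ a power of $p$. Since $\tau_q$ is nonzero on $\bar H_{q-1}$, some monomial of degree $a$ in the $\psi_l$ has a Hasse invariant $h$ with $h(v)\neq0$. Each variable occurs in $h$ with exponent at most $a<q$, so $h\notin\fm^{[q]}$. Now use Proposition~\ref{p:hasse}.
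\end{proof}

\section{Semisimple groups}
\label{s:semisimple}

\subsection{Groups of rank at least two}

\begin{proposition}
\label{p:higher}
Let $G$ be semisimple of rank at least two. Each irreducible $G$-module $V$ with finite kernel and sufficiently large dimension is obstructed.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:rank}, $V$ is large. Set $d=\dim G$, and let $\mu$ be the highest weight of $E=V^*$. Choose a simple root $\alpha$ maximizing $\langle\mu,\alpha^\vee\rangle$. Let $P=LU$ be a standard maximal parabolic subgroup, with unipotent radical $U$, such that $\alpha$ is a root of the Levi subgroup $L$. Then $E_1=E^U$ is an irreducible $L$-module. Its dimension $N_1$ exceeds $\langle\mu,\alpha^\vee\rangle$, so it tends to infinity with $\dim V$. Since $V$ has finite kernel, the stabilizer of $E_1$ in $\fg$ is the Lie algebra $\fp$ of~$P$.

Let $\varpi$ be the fundamental coweight of $P$, let $\chi$ be the sum of the roots of $U$, and set
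\[
\kappa=\langle\chi,\varpi\rangle/\langle\mu,\varpi\rangle.
\]
The denominator is positive and lies in a discrete subgroup of $\QQ$. So $\kappa\le k$ for an integer $k$ depending only on $G$.

Covariants in $\cC_{j,n}\otimes\CC$ correspond to $P$-eigenvectors $b\in\CC[V]_j$ of weight $n\chi$: the covariant attached to $b$ sends $v$ to the section $g\mapsto b(g^{-1}v)$. Pairing weights with $\varpi$ shows that $\cC_{j,n}=0$ for $j<\kappa n$. Set
\[
A=(\Sym E_1)^{[L,L]}.
\]
When $j=\kappa n$, the group $P$ acts on $A_j$ through $n\chi$, so $A_j\subseteq\cC_{j,n}\otimes\CC$.

Set $Z=Y\times\PP^{k-1}$. View a linear map $u\colon\CC^k\to V$ as a functional on $E\otimes\CC^k$. For a point $z=(gP,[y])$ of $Z$, set $E_z=gE_1\otimes y$, and define $u_z\in E_1^*$ by $u_z(x)=u(gx\otimes y)$. This is well defined up to the action of $L$, whose image in $\GL(E_1^*)$ contains the scalars.

\smallskip
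\emph{Claim. If $N_1\gg0$ and $u$ is general, then $z\mapsto u_z$ induces a closed embedding of $Z$ in $\Proj A$.}
\smallskip

We first show that each $\xi\in\fg\smallsetminus\fp$ induces a map $E_1\to E/E_1$ of rank at least $N_1/d$. The elements of smaller rank form a closed, torus-stable cone in $\fg/\fp$. It therefore suffices to consider $\xi=f_\gamma$, where $(e_\gamma,h_\gamma,f_\gamma)$ is the $\mathfrak{sl}_2$-triple of a root $\gamma$ of $U$. Here $e_\gamma E_1=0$ and $f_\gamma E_1\neq0$, so $h_\gamma$ acts nontrivially on $E_1$. Moreover $e_\gamma f_\gamma=h_\gamma$ on $E_1$, and $f_\gamma E_1\cap E_1=0$. The bound now follows from Lemma~\ref{l:rank}(a), applied to $h_\gamma$.

This has two consequences.
\begin{enumerate}[\,\rm(1)]
\item If $z\neq z'$, then $E_z\cap E_{z'}$ has codimension at least $N_1/2d$ in $E_z$. Indeed, the intersection is zero unless $z$ and $z'$ have the same image in $\PP^{k-1}$. So consider the codimension~$c$ of $E_1\cap gE_1$ in $E_1$, where $g\notin P$. An element of $\operatorname{Ad}(g)\fp\smallsetminus\fp$ preserves $gE_1$, and so induces a map $E_1\to E/E_1$ of rank at most $2c$.
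\item A nonzero tangent vector at $z$ induces a map $E_z\to(E\otimes\CC^k)/E_z$ of rank at least $N_1/d$. Indeed, at $(P,[y])$ the map is $x\otimes y\mapsto\xi x\otimes y+x\otimes y'$. It is injective if $y'\notin\CC y$, and otherwise $\xi\notin\fp$.
\end{enumerate}

Let $\Omega\subseteq E_1^*$ be as in Lemma~\ref{l:rank}(b), for the group $[L,L]$. Then $\Omega$ is a principal bundle, for the image of $L$, over an open subset of $\Proj A$. For $N_1\gg0$, the complement of $\Omega$ has codimension greater than $\dim Z$. So a general $u$ has $u_z\in\Omega$ for all $z$.

Fix $z\neq z'$. Once $u_{z'}$ is prescribed, (1) shows that $u_z$ still ranges over an affine space of dimension at least $N_1/2d$. Thus the condition $u_z\in L\cdot u_{z'}$ has codimension at least $N_1/2d-d$ in the space of all $u$. Likewise, by (2), the condition that the derivative of $u_z$ in a given direction be tangent to $L\cdot u_z$ has codimension at least $N_1/d-d$. When these numbers exceed $2\dim Z$, a general $u$ gives an injective map with injective differential. This proves the claim.

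Choose such a $u$ defined over $\ZZ$. Choose $j$ such that $A_j$ embeds $\Proj A$ and $n=j/\kappa$ is an integer. We obtain covariants $\psi_l\in\cC_{j,n}$ whose pullbacks along $u$, viewed as sections of $\omega_Y^{-n}\boxtimes\cO(j)$, embed $Z$. They also embed $Z_{\FF_p}$ for $p\gg0$.

Let $q=an+1$ be a sufficiently large power of $p$. By Serre vanishing, the monomials of degree $a$ in these sections span
\[
\bar H_{q-1}\otimes\FF_p[y_1,\dots,y_k]_{\kappa(q-1)}.
\]
Hence each form of degree $\kappa(q-1)$ in $y_1,\dots,y_k$ equals $h\circ u$ for the Hasse invariant $h$ of some element of $\cC_{\kappa(q-1),\,q-1}$. Since $\kappa\le k$, there is such a form outside $(y_1^q,\dots,y_k^q)$. The corresponding $h$ lies outside $\fm^{[q]}$, and Proposition~\ref{p:hasse} applies.
\end{proof}

\subsection{Binary forms}

For $\SL_2$, the Hasse invariants of the covariants of least degree may vanish. We handle this by dividing by a suitable power of $p$.

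\begin{proposition}
\label{p:binary}
For $m\gg0$, the $\SL_2$-module $V$ of binary forms of degree $m$ is obstructed.
\end{proposition}

\begin{proof}
Again $V$ is large. Here $Y=\PP^1$. A covariant of \emph{order} $r$ is an invariant element of $S\otimes H^0(\PP^1,\cO(r))$, so the elements of $\cC_{j,n}$ have order $2n$. The generic form
\[
f=x_0+x_1z+\dots+x_mz^m
\]
is a covariant of degree $1$ and order $m$. A nonzero covariant of degree $j$ has order at most~$mj$.

We first construct $h$. Let $0\le r<m$, with $r$ even if $m$ is even. The stabilizer of a point of~$V^\circ$ acts trivially on forms of degree $r$, and the orbit is closed. So every such form is the value of a covariant at that point. Hence there are homogeneous covariants that form a basis for the forms of degree $r$ over $\QQ(V)$, and thus over $\FF_p(V)$ for $p\gg0$. Fix these for each~$r$.

Write $2p-2=km+r$ with $0\le r<m$. For $p\gg0$ one has $k<p$ and $km\ge p-1$, so $\tau_p(f^k)$ is nonzero modulo $p$. The constant polynomial $1$ is an $\FF_p(V)$-linear combination of the chosen covariants of order $r$. So for one of them, say $\gamma$, the covariant $\psi=f^k\gamma$ has nonzero Hasse invariant $h=\bar{\tau_p(\psi)}$. For $p\gg0$ its degree is less than $p$, so $h\notin\fm^{[p]}$.

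We next construct $c_i$. Let $e$ be the order of $p$ modulo $m$, and set
\[
q=p^{ei},\qquad j=2(q-1)/m,\qquad b=\tau_q(f^j).
\]
Let $p^\nu$ be the largest power of $p$ dividing $b$. The coefficient of $(x_0x_m)^{j/2}$ in $b$ is $\binom j{j/2}$. In base~$p$, the number $j/2$ consists of $i$ blocks of $e$ digits, each representing $(p^e-1)/m$. When it is added to itself, no carry leaves a block. By Kummer's theorem, $\nu\le(e-1)i$.

The covariant $\psi f^{pj}$ has order $2pq-2$. Set
\[
c_i=p^{-\nu}\,\tau_{pq}(\psi f^{pj}).
\]
Let $\Lambda$ be the endomorphism of $S[z]$ that raises each variable to the $p$-th power, and write $f^p=\Lambda(f)+pf_1$. Since $\psi f_1^l$ has degree at most $2p-2+pml$ in $z$, the binomial theorem gives
\[
\tau_{pq}(\psi f^{pj})=\sum_{l=0}^j\ \sum_{a=0}^{ml}\ \frac{p^l}{l!}\ s_{l,a}\ \Lambda\Big(l!\binom jl\,\tau_q(z^af^{j-l})\Big),
\]
where $s_{l,a}\in S$ is the coefficient of $z^{pa+p-1}$ in $\psi f_1^l$.

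Write $a=a_1+\dots+a_l$ with each summand between $0$ and $m$. The argument of $\Lambda$ is then $\partial^lb/\partial x_{a_1}\cdots\partial x_{a_l}$, which is divisible by $p^\nu$. For $l\ge1$, the number $p^l/l!$ has positive $p$-adic valuation. Therefore $c_i\in S$, and
\[
\bar c_i=h\cdot\big(\bar{p^{-\nu}b}\big)^p.
\]
This is condition (i) of Definition~\ref{d:obstructing}, for the power $p$. By Lemma~\ref{l:approx}, one has $\xi(c_i)\in p^{ei+1-\nu}S\subseteq p^iS$, which is (ii). Finally, an invariant operator of degree $-\deg h$ takes $\psi f^{pj}$ to a covariant of degree $pj$ and order $2pq-2>mpj$, and hence to zero. This is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $G$ is simply connected. A nontrivial irreducible module has finite kernel for the product of those simple factors that act nontrivially on it. By Propositions~\ref{p:higher} and~\ref{p:binary}, only finitely many irreducible modules $W$ are not obstructed. For each nontrivial one, Proposition~\ref{p:copies}, applied to $G_W$, shows that some $W^{\oplus m}$ is obstructed. So only finitely many $V$ with $V^G=0$ have no obstructed submodule. Theorem~\ref{t:obstruction} applies to all the others.
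\end{proof}

\section{Determinantal, Pfaffian, and symmetric determinantal rings}
\label{s:classical}

We now prove Theorem~\ref{t:classical}. Each $\bar R$ in that theorem is the coordinate ring of an open subset of a Schubert variety, so it has a Frobenius splitting \cite[Theorem~2.2.5]{BK}. It thus suffices to prove (i), (ii), and surjectivity in the remaining cases.

Two standard reductions are used. First, the ring for a $t\times t$ matrix is a retract of $R$, by setting the other variables to zero. Second, let $x$ be the entry $x_{mn}$, $x_{n-1,n}$, or $x_{nn}$ in cases (a), (b), and (c) respectively. Row and column operations identify $R[1/x]$ with a polynomial ring over $R'[x,1/x]$. Here $R'$ is the ring of the same type in which $t$ and the size of the matrix are lowered by $1$, or by $2$ in case (b). In particular, $R'$ is a retract of $R[1/x]$.

\subsection{The surjective cases}

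If $t=2$, then $R$ is toric, and \cite[Theorem~5.2]{JS} applies. Consider case (c) with $t=3$ and $p$ odd. By the proof of \cite[Theorem~9.1]{JS}, the ring $R[1/2]$ is the invariant ring of the toric ring
\[
B=\ZZ[1/2][\,y_iz_j:1\le i,j\le n\,]
\]
under the involution exchanging $y_i$ and $z_i$. The fixed locus in $\Spec\bar B$ has codimension $n-1\ge2$, and the quotient map is \'etale away from it. Since $\bar B$ is normal, each operator on~$\bar R$ extends to $\bar B$. Lift this extension to $B$ by the toric case, and average over the involution. The result restricts to a lift on $R[1/2]$. Multiplying by a large power of $2$ that is congruent to $1$ modulo $p$ gives a lift on $R$.

\subsection{Frobenius splittings modulo $p^2$}

\begin{proof}[Proof of Theorem~\ref{t:classical}\,\rm(i)]
The existence of a Frobenius splitting that lifts modulo $p^2$ passes to localizations and retracts. So it suffices to treat $R=S/fS$, with $S=\ZZ[X]$, in the following three cases. In each, we fix an ideal $\fa$ generated by $c$ variables:
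\begin{enumerate}[\,\rm(a)]
\item $f$ is the generic $3\times3$ determinant, and $\fa=(x_{12},x_{13},x_{22},x_{23})$;
\item $f$ is the $4\times4$ Pfaffian, and $\fa=(x_{12},x_{13},x_{14})$;
\item $f$ is the symmetric $3\times3$ determinant, $p=2$, and $\fa=(x_{11},x_{22},x_{33})$.
\end{enumerate}
Let $u$ be the product of these variables. Write $f=g+pw$ with $g\in\fa$, where $w=0$ in (a) and~(b), and $w=x_{12}x_{13}x_{23}$ in (c). Let $\Lambda$ raise each variable to the $p$-th power, and write $\Lambda(g)=g^p+pg_1$. Jeffries and Singh prove that
\[
\zeta=[g_1/u^p]\ \in\ H^c_\fa(\bar R)
\]
is nonzero; see \cite[Theorems~7.1 and~6.2, and the proof of Theorem~8.5]{JS}.

Identify $H^{c-1}_\fa(\bar R)$ and $H^c_\fa(\bar R)$ with the kernel and cokernel of $f$ on $H^c_\fa(\bar S)$. Up to sign, the Bockstein map $\beta\colon H^{c-1}_\fa(\bar R)\to H^c_\fa(\bar R)$ is computed by lifting to $H^c_\fa(S)$, multiplying by~$f$, and dividing by $p$. Set $\eta=[1/u]\in H^{c-1}_\fa(\bar R)$. Its image under the Frobenius action $F$ is $[g^{p-1}/u^p]$. Since $[\Lambda(g)/u^p]=0$, we obtain
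\[
\beta(\eta)=\pm[w/u]\qquad\text{and}\qquad\beta(F\eta)=\pm\zeta.
\]
Suppose a Frobenius splitting $\phi$ lifts to $D_{R/p^2R}$. The lift acts on the \v Cech complex of $R/p^2R$, so the action of $\phi$ on local cohomology commutes with $\beta$.

The map $\phi$ acts as a projection onto the image of $F$. Thus $\beta(F\eta)=\phi\beta(F\eta)$ lies in that image. In case (a), grade $S$ by giving the generators of $\fa$ degree $1$, the variable $x_{31}$ degree~$-1$, and the other variables degree $0$. In case (b), give the generators of $\fa$ degree $1$ and the other variables degree $0$. Then $f$ has degree $1$, and $H^c_\fa(\bar R)$ lives in degrees at most~$-c$. So the image of $F$ lives in degrees at most $-pc$. But $\zeta$ has degree $p-pc$, a contradiction.

In case (c), we may assume that $\phi$ has degree $0$ in the standard grading. Let $\Phi$ be the product of the six partial derivatives. The Frobenius trace of $\bar R$ is induced by $s\mapsto\Phi(fs)$, so $\phi$ is induced by $s\mapsto\Phi(fas)$ for some cubic $a$. The condition $\phi(1)=1$ says that $w$ has coefficient $1$ in~$a$. Since $\Phi(fa\cdot fs)=f\cdot f\Phi(as)$, the action of $\phi$ on $H^2_\fa(\bar R)\subseteq H^3_\fa(\bar S)$ is $s\mapsto f\Phi(as)$. Hence
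\[
\phi(\eta)=f\,\Phi([w/u])=[f/u^2]=F\eta,
\]
and $\beta\phi(\eta)=\zeta\neq0$. On the other hand, $f\in\fa\bar S$ gives $\phi\beta(\eta)=\Phi(fa[w/u])=0$. This is again a contradiction.
\end{proof}

\subsection{Symmetric matrices in odd characteristic}

Here the obstruction is a root of a Bernstein--Sato polynomial that has no counterpart in characteristic $p$. See \cite{JNQ} for Bernstein--Sato roots of singular rings in positive characteristic.

\begin{proof}[Proof of Theorem~\ref{t:classical}\,\rm(ii)]
Suppose every element of $\cH_p(\bar R)$ lifts. The same then holds for $R[1/x_{nn}]$. It also holds for $R'$: tensor an element of $\cH_p(\bar{R'})$ with the standard splitting in the additional variables, lift, and retract. So we may assume that $t=4$.

Let $V$ be the sum of $n$ copies of the three-dimensional representation of $G=\SO_3$ over~$\FF_p$. By \cite[\S5]{DCP}, the ring $\bar R$ is the even degree part of $\FF_p[V]^G$, with $x=x_{11}$ the quadratic form on the first copy. Set $j=(p-1)/2$. We apply Lemma~\ref{l:steinberg} with $q=p$ to $h=x^j$, which has degree $p-1$ and so lies outside $\fm^{[p]}$.

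The exterior powers of $V^*$ are sums of tensor powers of the three-dimensional representation, so they have good filtrations. Let $\alpha$ be the positive root, which generates the character group of the maximal torus. A dominant weight $p\nu$ of $M$ satisfies $p\nu\le(p-1)\alpha$, so $\nu=0$. Thus $G$ acts trivially on $M$, and the lemma applies. The map it provides has even degree, so it restricts to $\phi\in\cH_p(\bar R)$ with $\phi(x^j)=1$.

Let $\delta\in D_R$ lift $\phi$. Use the $\ZZ^n$-grading with $\deg x_{kl}=\epsilon_k+\epsilon_l$. We may assume that $\phi$ and $\delta$ have degree $-2j\epsilon_1$. The component of $R$ of degree $2k\epsilon_1$ is $\ZZ x^k$. Hence, for $k\ge1$,
\[
x^{j-1}\delta(x^k)=b(k)\,x^{k-1}\qquad\text{with }\ b(k)\in\ZZ.
\]
Since $\delta$ has finite order, $b$ is a polynomial with rational coefficients. Since $\phi(x^{j+pl})=x^{pl}$, one has $b(k)\equiv1\pmod p$ whenever $k\equiv j\pmod p$.

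Retract to the hypersurface defined by the symmetric $4\times4$ determinant, and pass to $\CC$. This hypersurface is smooth at the diagonal matrix with entries $0,1,1,1$. Near that point it is the graph $x=yN^{-1}y^{\mathrm{tr}}$, where $y=(x_{12},x_{13},x_{14})$ and $N$ is the lower right $3\times3$ block. So $x=z_1^2+z_2^2+z_3^2$ in suitable analytic coordinates, and its local Bernstein--Sato polynomial is $(s+1)(s+3/2)$. This polynomial divides $b(s+1)$, so $b(-1/2)=0$.

The integers $k_i=(p^i-1)/2$ are congruent to $j$ modulo $p$, so each $b(k_i)$ is a $p$-adic unit. But they converge $p$-adically to $-1/2$, so $b(k_i)$ tends to zero, a contradiction.
\end{proof}

\end{document}
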